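\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb, enumitem, tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\link}{\mathsf{L}}
\newcommand{\veer}{\mathsf{V}}
\newcommand{\rect}{\mathsf{R}}
\newcommand{\Loom}{\mathsf{Loom}}
\newcommand{\Veer}{\mathsf{Veer}}
\newcommand{\cover}[1]{\widetilde{#1}}
\newcommand{\from}{\colon}

\title{From veering triangulations to flat planes and back again}
\author{Claude}
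\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C85, 57M50, 57M60}
\keywords{veering triangulations, loom spaces, circular orders, translation surfaces}

\begin{document}

\begin{abstract}
Frankel, Schleimer, and Segerman proved that locally veering triangulations of three-space and loom spaces form equivalent categories.
They build a circle, then two laminations, and then collapse the laminations to obtain a plane, the link space.

We give a short proof that builds the plane directly.
We grow the triangulation one cusp at a time, choosing a width and a height for each new edge.
The faces become euclidean triangles, and any one layer of these is the link space.
The same construction gives the canonical circular order on the cusps and the veering circle.
\end{abstract}

\maketitle

\section{Introduction}

Veering triangulations give a combinatorial description of pseudo-Anosov flows without perfect fits.
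The two theories communicate through a bifoliated plane, which plays the role of the orbit space.
Gu\'eritaud's construction~\cite{Gueritaud16} reads a triangulation off such a plane.
The opposite direction, producing the plane from the triangulation, is the main result of Frankel, Schleimer, and Segerman~\cite{FSS}.
We give a short proof of their result in the same generality: the manifold need not be compact, orientable, or fibred.

\subsection{The dictionary}

Schleimer and Segerman~\cite{SS24} axiomatise the relevant planes as \emph{loom spaces}.
They make Gu\'eritaud's construction into a functor
\[
\veer \from \Loom(\RR^2) \to \Veer(\RR^3)
\]
from loom spaces to locally veering triangulations of $\RR^3$.
In~\cite{FSS} an inverse is built in stages.
A circular order on the cusps is completed to a circle.
The branch lines of two branched surfaces give two laminations of this circle.
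The \emph{link space} is then obtained by collapsing the space of linked pairs of leaves.
Much of the work goes into controlling the laminations, showing that the quotient is a plane, and classifying its rectangles.

We instead give every edge of the universal cover a width and a height, so that every face is a euclidean triangle.
Gluing up one layer of triangles gives a space which is visibly a bifoliated plane.
The point is that we do not ask the widths and heights to be invariant under the fundamental group.
So we are free to put each new cusp far away, and in the middle of the interval available to it.
These two choices give the one finiteness property needed for the loom axioms.
Invariance is recovered at the end, from a uniqueness theorem.
As a by-product, every loom space is isomorphic to a translation surface with its vertical and horizontal foliations.

\subsection{Earlier work}

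Veering triangulations are due to Agol~\cite{Agol11}; the general definition is from~\cite{HRST11}.
Landscapes, rivers, and convex continents come from~\cite[Chapters~4 and~5]{FSS}.
Our Lemma~\ref{Lem:River} is a shortened form of the channelisation argument given there, and the deduction of a circular order from a layering is also theirs.
Our continents differ in two ways.
They carry widths and heights, and they are abstract rather than embedded in the manifold.
Because of the latter, a covering argument replaces the results on essential loops and paths in~\cite{SS20} and~\cite[Appendix~B]{FSS}.
Parlak and Segerman~\cite{ParlakSegerman} show, inside the link space, that a convex continent determines the order of its cusp leaves.
Lemma~\ref{Lem:Growth} uses a similar phenomenon before any plane exists.

For surfaces of finite type, the passage from widths and heights to flat structures is well known; see~\cite[Section~2]{BDGGS} and~\cite{Frankel18}.
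Lemma~\ref{Lem:Ears} has a counterpart in that setting, which~\cite{BDGGS} traces to Delecroix and Ulcigrai~\cite{DelecroixUlcigrai}.
The threefold subdivision in Section~\ref{Sec:Back} is the flow graph of Landry, Minsky, and Taylor~\cite[Section~4.3]{LMT}.
Uniqueness statements related to Theorem~\ref{Thm:Rigid} appear in~\cite[Chapter~11]{FSS}, in~\cite[Proposition~5.1]{MannTaylor}, and, for Markovian families, in~\cite{Iakovoglou}.
Other constructions of bifoliated planes start from laminations~\cite{BaikJungKim, BBM} or, for finite triangulations, pass through a flow~\cite{AgolTsang}.

\subsection{Outline}

In Section~\ref{Sec:Veering} we record the local combinatorics of veering triangulations.
In Section~\ref{Sec:Geography} we layer the universal cover and choose the widths and heights.
This already gives the following.

\begin{theorem}
\label{Thm:Order}
Suppose that $\calV$ is a transverse veering triangulation of $M$.
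Then exactly one circular order on the cusps of $\cover{\calV}$ is compatible with $\calV$.
This order is dense and is preserved by $\pi_1(M)$.
\end{theorem}

In Section~\ref{Sec:Loom} we give a criterion for a bifoliated plane to be a loom space.
In Section~\ref{Sec:Link} we build the plane and check the criterion.
In Section~\ref{Sec:Back} we prove uniqueness.
Together these give the two main results, those of~\cite[Chapters~10 and~11]{FSS}.

\begin{theorem}
\label{Thm:LinkIsLoom}
Suppose that $\calV$ is a locally veering triangulation of $M$.
Then there is a bifoliated plane $\link(\calV)$, containing a rectangle $\rect(t)$ for each tetrahedron $t$ of $\cover{\calV}$, as follows.
\begin{enumerate}
\item The plane $\link(\calV)$ is a loom space.
\item Its tetrahedron rectangles are exactly the $\rect(t)$. The map $t \mapsto \rect(t)$ gives a taut isomorphism $\zeta \from \cover{\calV} \to \veer(\link(\calV))$.
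\item Taking missing corners gives a bijection from the loom-cusps to the cusps of $\cover{\calV}$.
\item The group $\pi_1(M)$ acts faithfully on $\link(\calV)$ by loom automorphisms, and $\zeta$ descends to an isomorphism from $\calV$ to $\veer(\link(\calV))/\pi_1(M)$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{Thm:Equivalence}
The construction $\link$ is a functor from $\Veer(\RR^3)$ to $\Loom(\RR^2)$.
Both $\veer \circ \link$ and $\link \circ \veer$ are naturally isomorphic to identity functors.
\end{theorem}

Finally, in Section~\ref{Sec:Circle} we recover the \emph{veering circle}.

\begin{theorem}
\label{Thm:Circle}
The order of Theorem~\ref{Thm:Order} completes to a circle, on which $\pi_1(M)$ acts faithfully by orientation-preserving homeomorphisms.
When $\calV$ is finite, every orbit is dense.
\end{theorem}

We use no result of~\cite{FSS}.
From~\cite{SS24} we use only the construction of $\veer$ and one finiteness lemma.
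These are stated in Theorem~\ref{Thm:Quoted}, and~\cite{FSS} uses them as well.
Our link space is defined without laminations; by Theorem~\ref{Thm:Rigid} it is canonically isomorphic to theirs.
We do not reprove their separate results on the laminations themselves~\cite[Chapter~8]{FSS}.

\section{Veering triangulations}
\label{Sec:Veering}

\subsection{Definitions}

All manifolds are connected.
An \emph{ideal triangulation} of a three-manifold $M$ is a possibly infinite collection of tetrahedra, with faces glued in pairs, so that the result minus its vertices is the interior of $M$.
The vertices are called \emph{cusps}.
Every edge has finite degree.
A \emph{taut} structure gives angle $\pi$ to two opposite edges of each tetrahedron and angle zero to the other four, its \emph{equator}.
The angle sum about each edge must be $2\pi$.
A \emph{taut isomorphism} is an isomorphism of triangulations that preserves angles.
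A taut structure is \emph{transverse} if the faces are co-oriented so that each tetrahedron has two \emph{upper} faces meeting along one $\pi$--edge, its \emph{upper edge}, and two \emph{lower} faces meeting along the other, its \emph{lower edge}.

\begin{definition}
\label{Def:Veering}
Suppose that $M$ is oriented.
A \emph{transverse veering triangulation} is a transverse taut ideal triangulation with its edges coloured red and blue as follows.
Look at any tetrahedron from above.
Label its vertices $S$, $E$, $N$, $W$ anticlockwise, so that $SN$ is the upper edge.
Then $SE$ and $NW$ are red, while $EN$ and $WS$ are blue.
See Figure~\ref{Fig:Tet}.

A taut ideal triangulation $\calV$ of any $M$ is \emph{locally veering} if its lift $\cover{\calV}$ to the universal cover can be made transverse veering.
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8]
\coordinate (S) at (1.8,0); \coordinate (E) at (5,2.6);
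\coordinate (N) at (3.1,4); \coordinate (W) at (0,1.5);
\draw[gray] (0,0) rectangle (5,4);
\draw[dashed] (W) -- (E);
\draw[very thick] (S) -- (N);
\draw[red, thick] (S) -- (E) (N) -- (W);
\draw[blue, thick] (E) -- (N) (W) -- (S);
\foreach \p in {S,E,N,W} \fill (\p) circle (2.5pt);
\node[below] at (S) {$S$}; \node[right] at (E) {$E$};
\node[above] at (N) {$N$}; \node[left] at (W) {$W$};
\end{tikzpicture}
\caption{A veering tetrahedron seen from above, drawn in its rectangle. Red edges have positive slope and blue edges have negative slope. The diagonals may have either colour.}
\label{Fig:Tet}
\end{figure}

The labels are well defined up to a half-turn.
Reversing the orientation of $M$ exchanges the colours.
Reversing the co-orientation keeps the colours and exchanges upper with lower.
We call the result of applying the latter symmetry to a statement its \emph{mirror}.

\subsection{Wide and tall edges}

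Suppose that $\calV$ is transverse veering.
Until we know that cells embed, the edges of a face or tetrahedron are counted before gluing.

An edge $e$ is the lower edge of one tetrahedron and the upper edge of one tetrahedron.
These lie \emph{above} and \emph{below} $e$.
They divide the faces at $e$ into two finite \emph{stacks}, one on each side, each ordered from bottom to top.
Consecutive faces in a stack are a lower and an upper face of a tetrahedron having $e$ in its equator.

The \emph{wide} edge of a face $f$ is the lower edge of the tetrahedron above $f$.
The other two edges of $f$ are \emph{narrow}.
In the mirror we obtain the \emph{tall} edge and the two \emph{short} edges.
So $f$ is at the top of its stack at $e$ exactly when $e$ is wide in $f$, and at the bottom exactly when $e$ is tall.
To \emph{split} an edge is to replace it by the two narrow edges of a face in which it is wide.

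\begin{lemma}
\label{Lem:Wide}
The wide edges of the upper faces of a tetrahedron are the two equatorial edges having the colour of the upper edge.
In particular, they are opposite edges.
Also, no edge of a face is both wide and tall.
\end{lemma}

\begin{proof}
Walking anticlockwise around the lower face $WSE$, we see that the wide edge comes after a red edge and before a blue one.
In any face, exactly one edge has this property.
In the upper face $SEN$ it is $SE$ if $SN$ is red, and it is $EN$ if $SN$ is blue.
In neither case is it the tall edge $SN$.
A half-turn deals with $NWS$.
\end{proof}

\begin{definition}
A \emph{measure} gives each edge $e$ a \emph{width} $w(e) > 0$ and a \emph{height} $h(e) > 0$, satisfying two equations in each face.
The width of the wide edge is the sum of the widths of the narrow edges.
The height of the tall edge is the sum of the heights of the short edges.
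\end{definition}

\begin{lemma}
\label{Lem:ThreeOfFour}
In a tetrahedron, any three of the four width equations imply the fourth.
The same holds for heights.
\end{lemma}

\begin{proof}
Breaking symmetry, suppose that $SN$ is red.
The equations for $WSE$ and $SEN$ add up to $w(WE) = w(WS) + w(SN) + w(EN)$.
So do the equations for $WEN$ and $NWS$.
The statement for heights is the mirror.
\end{proof}

\section{Geography}
\label{Sec:Geography}

A \emph{layering} of $\calV$ is a sequence $(K_i)_{i \in \ZZ}$ of copies of the Farey tessellation, all on the same vertices, with $K_{i+1}$ obtained from $K_i$ by flipping one edge.
We require that inserting a tetrahedron for each flip, with its lower faces in $K_i$ and its upper faces in $K_{i+1}$, produces $\calV$.
Here is the goal of this section.

\begin{theorem}
\label{Thm:Layering}
Suppose that $\calV$ is a transverse veering triangulation of a simply connected manifold.
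Then $\calV$ has a layering and a measure with the following properties.
\begin{enumerate}
\item
\label{Itm:Cusps}
The cusps of $\calV$ are the vertices of $K_0$.
No two tetrahedra have the same four cusps.
\item
\label{Itm:Large}
For any $B$, only finitely many tetrahedra have all widths and heights at most $B$.
\item
\label{Itm:Thin}
For any $\epsilon > 0$, any edge can be split, in finitely many steps, into edges of width less than $\epsilon$.
The mirror statement also holds.
\end{enumerate}
\end{theorem}

\subsection{Landscapes and continents}

A \emph{landscape} is a finite triangulated polygon with a map to $\calV$ taking triangles to faces.
We require that the two triangles at any diagonal go to different stacks at the image of that diagonal.
The map need not be injective.
We use it to pull back colours and the words wide, narrow, tall, and short.

A diagonal is a \emph{sink} if it is wide in both adjacent triangles.
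These then map to the lower faces of a tetrahedron.
Replacing them by the upper faces is an \emph{upward flip}.
The result is again a landscape, since along each equatorial edge we have only moved one step up a stack.
The mirror of this is a \emph{downward flip}.

\begin{definition}
A \emph{continent} $C$ is a finite sequence $(K_p, \ldots, K_q)$ of landscapes on one polygon, each obtained from the one before by an upward flip.
We call $K_p$ the \emph{bottom} and $K_q$ the \emph{top}.
The \emph{tetrahedra} of $C$ are its flips.
The \emph{edges} and \emph{faces} of $C$ are those of $K_p$, together with one edge and two faces for each flip.
A continent is \emph{convex} if its top has no upward flip and its bottom has no downward flip.
\end{definition}

\subsection{Growth}

Suppose that $C$ is a convex continent and that $e_0$ is a boundary edge of its polygon.
We \emph{grow $C$ upwards} at $e_0$ as follows.
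To every landscape of $C$ attach, along $e_0$, a triangle $u_0$ with a new vertex $c$.
Send $u_0$ to the top face of the stack on the outer side of $e_0$.
So $e_0$ is wide in $u_0$.

Suppose by induction that the current top contains a triangle $u_i$ with vertex $c$, whose wide edge $e_i$ is opposite $c$.
If $e_i$ is not a sink then we stop, and set $k = i$.
Otherwise, let $f_i$ be the other triangle at $e_i$ and flip upwards.
This creates an edge $d_i$ meeting $c$, and two triangles.
By Lemma~\ref{Lem:Wide}, their wide edges are opposite sides of the quadrilateral $u_i \cup f_i$.
So one of them, which we call $u_{i+1}$, has as its wide edge a narrow edge $e_{i+1}$ of $f_i$.
The other, which we call $v_i$, has as its wide edge a narrow edge of $u_i$.
See Figure~\ref{Fig:Growth}.

The triangles $f_i$ follow a path, without backtracking, in the dual tree of the old top.
Thus the process stops.
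Appending the flips to the enlarged sequence of landscapes gives a continent $C'$.
Its new tetrahedra are the cones from $c$ over $f_0, \ldots, f_{k-1}$.
The mirror construction is \emph{growing downwards}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,1.6) -- (2,0) -- (0,-1.6) -- (-2,0) -- cycle;
\draw (-2,0) -- (2,0);
\node[above] at (0,1.6) {$c$};
\node at (0,0.9) {$u_i$}; \node at (0,-0.9) {$f_i$};
\node[above] at (-1,-0.03) {$e_i$};
\draw[->, thick] (0,0.62) -- (0,0.1);
\draw[->, thick] (0,-0.62) -- (0,-0.1);
\node at (3.1,0) {$\longrightarrow$};
\begin{scope}[xshift=6.2cm]
\draw (0,1.6) -- (2,0) -- (0,-1.6) -- (-2,0) -- cycle;
\draw (0,1.6) -- (0,-1.6);
\node[above] at (0,1.6) {$c$};
\node at (-0.7,0.1) {$u_{i+1}$}; \node at (0.75,-0.05) {$v_i$};
\node[right] at (-0.05,-0.85) {$d_i$};
\node[below left] at (-0.95,-0.8) {$e_{i+1}$};
\draw[->, thick] (-0.6,-0.3) -- (-0.93,-0.72);
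\draw[->, thick] (0.6,0.3) -- (0.93,0.72);
\end{scope}
\end{tikzpicture}
\caption{One flip during upward growth. In each triangle the arrow points at the wide edge.}
\label{Fig:Growth}
\end{figure}

\begin{lemma}
\label{Lem:Growth}
Suppose that $C'$ is obtained by growing a convex continent $C$ upwards.
\begin{enumerate}
\item
\label{Itm:Drain}
The wide edge of $v_i$ is a boundary edge or is a narrow edge of $v_j$ for some $j < i$.
\item
The continent $C'$ is convex.
\item
\label{Itm:Extend}
For any $H > 0$, any measure on $C$ extends to $C'$ so that all new edges have height at least $H$ and both narrow edges of $u_k$ have width $w(e_k)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The narrow edges of $u_0$ are boundary edges.
Those of $u_{i+1}$ are $d_i$ and a narrow edge of $u_i$.
So each narrow edge of $u_i$ is a boundary edge or is some $d_j$ with $j < i$.
The edge $d_j$ is tall, and thus narrow, in $v_j$.
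This gives (1).

A sink of the new top cannot be the wide edge of $u_k$, by the stopping rule.
It cannot be the wide edge of any $v_i$, by (1).
So it would be a sink of the old top, and there are none.
The only new diagonal of the bottom is $e_0$, which is wide, and thus not tall, in $u_0$.
This gives (2).

We choose heights going forwards.
One short edge of $u_0$ is $e_0$.
Give the other height $H$ and give the tall edge height $H + h(e_0)$.
Define each $h(d_i)$, in turn, by the equation for $u_{i+1}$.
One summand is the height of an earlier new edge, so $h(d_i) > H$.
The equation for $v_i$ holds by Lemma~\ref{Lem:ThreeOfFour}.

We choose widths going backwards.
Give both narrow edges of $u_k$ the width $w(e_k)/2$.
Suppose that the edges of $u_{i+1}, \ldots, u_k$ have widths satisfying the equations for these faces.
The only edge of the cone over $f_i$ still lacking a width is the wide edge of $v_i$.
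Define its width by the equation for $v_i$; this is a sum of positive numbers.
The equation for $u_i$ now holds by Lemma~\ref{Lem:ThreeOfFour}.
This gives (3).
\end{proof}

\subsection{Rivers}

\begin{lemma}
\label{Lem:River}
Suppose that $f$ is a face in the top of a convex continent.
Then, by growing upwards finitely many times, we can remove $f$ from the top.
\end{lemma}

\begin{proof}
Set $g_1 = f$ and let $g_{j+1}$ be the triangle of the top across the wide edge of $g_j$.
There are no sinks, so this path never backtracks.
Thus it ends with a triangle $g_m$ whose wide edge $e_0$ lies in the boundary.
We call $(g_1, \ldots, g_m)$ the \emph{river} of $f$.
For $j \geq 2$, let $r_j$ be the number of faces above $g_j$ in its stack at the edge it shares with $g_{j-1}$.

Grow upwards at $e_0$, so that $f_0 = g_m$.
Let $a$ be maximal so that $f_i = g_{m-i}$ for all $i \leq a$, and set $j = m - a$.
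If $j = 1$ then $f$ has been flipped and we are done.

Suppose that $j \geq 2$.
The edge between $g_{j-1}$ and $g_j = f_a$ is not $e_{a+1}$; otherwise it would be a sink, contradicting the maximality of $a$.
So it is an edge of $v_a$, which is the next face above $g_j$ in that stack.
Any later flips take place beyond $e_{a+1}$.
By Lemma~\ref{Lem:Growth}(\ref{Itm:Drain}), the new river of $f$ is therefore
\[
g_1, \ldots, g_{j-1}, v_a, \quad \mbox{followed by some of} \quad v_{a-1}, \ldots, v_0.
\]
Its length is at most $(j - 1) + (a + 1) = m$.
The numbers $r_2, \ldots, r_{j-1}$ are unchanged and $r_j$ has dropped by one.
So the list $(r_2, r_3, \ldots)$, padded with zeros to its original length, has decreased lexicographically.
This can happen only finitely many times.
\end{proof}

\subsection{Exhaustion}

\begin{proof}[Proof of Theorem~\ref{Thm:Layering}]
Let $C_0 = (K_0)$ be a single face, with any measure.
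We obtain $C_n$ by growing $C_{n-1}$ upwards or downwards.
We extend the measure using Lemma~\ref{Lem:Growth}(\ref{Itm:Extend}), or its mirror, with $H = n$.
Each $C_n$ has finitely many faces.
So, by Lemma~\ref{Lem:River} and its mirror, we can arrange that every face is eventually flipped both upwards and downwards.
For $i \in \ZZ$, now let $K_i$ be the union of the $i^{\rm th}$ landscapes of the $C_n$.

Fix an edge $e$ of some $C_n$ and a face containing it.
The upward flip of this face either removes $e$ or replaces the face by the next one in its stack.
Stacks are finite, so $e$ is eventually flipped upwards.
Likewise it is flipped downwards.
We deduce two things.
First, no edge stays in the boundary, so each $K_i$ is a copy of the Farey tessellation.
Second, the faces containing $e$ run exactly once through both stacks at the image of $e$.

Let $\calW$ be the triangulation obtained by inserting a tetrahedron for each flip.
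It is connected, and its cusps are the vertices of $K_0$.
The maps on landscapes give a map $\calW \to \calV$ that respects face gluings and is a bijection around each edge.
So it is a covering map on dual two-complexes.
The dual two-complex of $\calV$ is a deformation retract of the manifold, so it is simply connected.
Thus $\calW \to \calV$ is an isomorphism, and we have a layering and a measure.

The tetrahedra added at step $n$ are cones from the $n^{\rm th}$ new vertex over distinct triangles of one older landscape.
This gives~(\ref{Itm:Cusps}).
There are finitely many of them, and each has an edge of width or height at least $n$.
This gives~(\ref{Itm:Large}).

Call an edge of $C_n$ a \emph{spring} if it is not wide in any face of $C_n$.
Splitting reduces widths and $C_n$ is finite, so any edge $e$ of $C_n$ splits into springs.
Consider the first growth step at which a spring $x$ becomes wide.
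This step is not downwards, since then the wide edge of every new face would be new.
So it is upwards, and $x$ is one of $e_0, \ldots, e_k$.
For $i < k$ the edge $e_i$ was already wide in $f_i$.
Thus $x = e_k$, and $x$ splits into two edges of width $w(x)/2$.
So $e$ splits into edges of width at most $w(e)/2$.
Repeating this gives~(\ref{Itm:Thin}).
\end{proof}

\subsection{The circular order}

A circular order on the cusps of $\cover{\calV}$ is \emph{compatible} if it orders the three cusps of each face anticlockwise, as seen from above.
It is \emph{dense} if both arcs between any two cusps contain further cusps.

\begin{proof}[Proof of Theorem~\ref{Thm:Order}]
Apply Theorem~\ref{Thm:Layering} to $\cover{\calV}$.
The layers $K_i$ all give the same dense circular order on the cusps.
Every face lies in a layer, so this order is compatible.
We can build $K_0$ by attaching one triangle at a time along a boundary edge.
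Compatibility forces each new vertex to lie between the two consecutive vertices at the ends of that edge.
So the order is unique.
Deck transformations take compatible orders to compatible orders, and thus preserve it.
\end{proof}

\section{Loom spaces}
\label{Sec:Loom}

\subsection{Rectangles}

A \emph{bifoliated plane} $\calL$ is a copy of $\RR^2$ with two transverse non-singular foliations.
We use the standard facts that each leaf separates $\calL$ and that distinct leaves meet at most once.
A \emph{compass} on $\calL$ declares one foliation vertical and the other horizontal, and orients them north and east.
There are eight compasses; fix one.

A \emph{rectangle} $R$ is the image of an embedding of $(0,1)^2$ taking vertical and horizontal segments into vertical and horizontal leaves.
Let $I(R)$ and $J(R)$ be the open intervals of vertical and of horizontal leaves meeting $R$.
Since leaves meet at most once, a point lies in $R$ exactly when its two leaves lie in $I(R)$ and $J(R)$.
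So we write $R = I(R) \times J(R)$.
Since leaves separate, $I(Q) \cap I(R)$ and $J(Q) \cap J(R)$ are intervals.
Thus two rectangles that meet do so in a rectangle.

The following definitions are from~\cite{SS24}.
We call $R$ a \emph{cusp rectangle} if the embedding extends to a homeomorphism, onto the closure of $R$, from the closed square minus one corner.
The two sides at the missing corner are its \emph{cusp sides}.
We call $R$ a \emph{tetrahedron rectangle} if instead the closed square is missing one interior point from each side.
We name these missing points $S$, $E$, $N$, and $W$.
Two or three of them \emph{span} the smallest subrectangle having them in its boundary.

\begin{definition}
\label{Def:Loom}
A bifoliated plane is a \emph{loom space} if it has the following two properties.
\begin{enumerate}
\item Each cusp side has an open subinterval, running into the missing corner, that lies in a rectangle.
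\item Each rectangle lies in a tetrahedron rectangle.
\end{enumerate}
A \emph{loom isomorphism} is a homeomorphism taking leaves to leaves.
A \emph{loom-cusp} is a class of cusp rectangles under the equivalence relation generated by ``a cusp side of one contains a cusp side of the other''.
\end{definition}

\begin{theorem}[{\cite[Section~2, Lemma~4.16, Proposition~5.19, and Theorem~6.50]{SS24}}]
\label{Thm:Quoted}
Suppose that $\calL$ is a loom space.
\begin{enumerate}
\item
No leaf of a tetrahedron rectangle joins two missing points.
The rectangle spanned by any three missing points lies in exactly one other tetrahedron rectangle.
Take a tetrahedron for each tetrahedron rectangle, with upper edge $SN$ and lower edge $WE$, and glue faces that span the same rectangle.
Colour edges red or blue as their slope is positive or negative.
This gives a transverse veering triangulation $\veer(\calL)$ of $\RR^3$.
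Forgetting colours and co-orientations, $\veer$ is a functor from loom spaces and loom isomorphisms to locally veering triangulations of $\RR^3$ and taut isomorphisms.
\item
Each rectangle lies in only finitely many tetrahedron rectangles.
\end{enumerate}
\end{theorem}

\subsection{Realisations}

\begin{definition}
\label{Def:Realisation}
Suppose that $\calV$ is a transverse veering triangulation and $\calL$ is a bifoliated plane with a compass.
A \emph{realisation} of $\calV$ in $\calL$ gives each tetrahedron $t$ a tetrahedron rectangle $\rect(t)$ and a labelling as in Definition~\ref{Def:Veering}.
We identify the vertices of $t$ with the missing points of the same names.
We require that red edges have positive slope, that blue edges have negative slope, and that the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item
\label{R:Glue}
Each face $f$ spans the same rectangle $\rect(f)$ in its two tetrahedra, with its vertices in the same positions.
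\item
\label{R:Cover}
The rectangles $\rect(t)$ are distinct and cover $\calL$.
\item
\label{R:Finite}
Each rectangle lies in only finitely many of the $\rect(t)$.
\end{enumerate}
\end{definition}

By Theorem~\ref{Thm:Quoted}, every loom space $\calL$ realises $\veer(\calL)$.
The goal of this section is the converse.

\begin{proposition}
\label{Prop:Realise}
Suppose that $\calV$ is realised in $\calL$.
Then $\calL$ is a loom space and the $\rect(t)$ are all of its tetrahedron rectangles.
The map $t \mapsto \rect(t)$ gives a taut isomorphism $\calV \to \veer(\calL)$.
Taking missing corners gives a bijection from loom-cusps to cusps of $\calV$.
\end{proposition}

By~\ref{R:Glue}, each edge $e$ spans a well-defined rectangle $\rect(e)$.
We abbreviate $I(\rect(t))$ to $I(t)$, and so on.
If $e$ is the lower edge of $t$ then $I(e) = I(t)$.
Splitting $e$ cuts $I(e)$, at one leaf, into the intervals of the two narrow edges.
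Finally, if $t$ and $t'$ are below and above a face $f$, then
\begin{equation}
\label{Eqn:Monotone}
I(t') = I(f) \subsetneq I(t) \qquad \mbox{and} \qquad J(t) = J(f) \subsetneq J(t').
\end{equation}

\begin{lemma}
\label{Lem:Sweep}
Suppose that $\calV$ is realised in $\calL$ and that a rectangle $Q$ meets $\rect(t)$.
Then there is a path in the dual graph from $t$ to a tetrahedron $s$ with $Q \subset \rect(s)$.
Furthermore, $Q \cap \rect(t)$ lies in $\rect(f)$ for every face $f$ crossed by the path.
\end{lemma}

\begin{proof}
Suppose that $I(Q)$ is not contained in $I(t)$; breaking symmetry, $Q$ extends to the east of $\rect(t)$.
Then the horizontal segments of $Q \cap \rect(t)$ end at points of $Q$ on the east side of $\rect(t)$.
So none of them runs into the missing point $E$.
Thus $Q \cap \rect(t)$ lies to the north of $E$ or to the south of $E$.
Accordingly, it lies in the rectangle of the lower face $WEN$ or $WSE$.
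Move down through that face; the intersection with $Q$ can only grow.

Repeat this as long as possible.
By~\eqref{Eqn:Monotone} no tetrahedron is revisited, so by~\ref{R:Finite} we reach some $s$ with $I(Q) \subset I(s)$.
Now apply the mirror argument, moving up until $J(Q) \subset J(s)$.
The intersection with $Q$ again only grows, so we still have $I(Q) \subset I(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Realise}]
By~\ref{R:Cover} and Lemma~\ref{Lem:Sweep}, every rectangle lies in some $\rect(t)$.
This is the second loom axiom.
Suppose that $P \subset \rect(t)$ is a cusp rectangle.
Its missing corner must be a vertex of $t$.
Near that vertex, $P$ agrees with $\rect(e)$ for an equatorial edge $e$ of $t$.
The open horizontal sides of $\rect(e)$ lie in the rectangle of the tetrahedron above $e$.
The open vertical sides lie in that of the tetrahedron below $e$.
This gives the first axiom.

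Suppose that $Q \subset \rect(t)$ is a tetrahedron rectangle.
Each side of $Q$ has a vertex of $t$ in its interior, so $Q = \rect(t)$.
Thus $t \mapsto \rect(t)$ is a bijection onto the tetrahedron rectangles.
It respects the $\pi$--edges and, by~\ref{R:Glue}, all face gluings.
So it gives a taut isomorphism.
Also, taking $Q = \rect(t')$ in Lemma~\ref{Lem:Sweep} forces $s = t'$.
That is:
\begin{equation}
\label{Eqn:Connected}
\mbox{if $\rect(t)$ meets $\rect(t')$ then $t$ and $t'$ are joined through faces $f$ with $\rect(t) \cap \rect(t') \subset \rect(f)$.}
\end{equation}

By~\eqref{Eqn:Connected}, the missing corner of a cusp rectangle is a well-defined cusp of $\calV$.
Suppose that two cusp rectangles have nested cusp sides.
After shrinking them, both lie in one $\rect(t)$, containing the end of the common side, and they have the same missing corner.
So equivalent cusp rectangles give the same cusp.
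Conversely, all cusp rectangles in $\rect(t)$ at a given vertex are equivalent, since each has a cusp side along the leaf of $\rect(t)$ running into that vertex.
The rectangle of each face at that vertex contains one of them.
So the cusp rectangles at a given cusp form exactly one loom-cusp.
\end{proof}

\section{The link space}
\label{Sec:Link}

Throughout this section $\calV$ is a transverse veering triangulation of a simply connected manifold.
We fix a layering and a measure as in Theorem~\ref{Thm:Layering}.
We prove the following.

\begin{proposition}
\label{Prop:Exists}
There is a translation surface $X$, homeomorphic to $\RR^2$, that realises $\calV$.
\end{proposition}

\subsection{The flat plane}

For each tetrahedron, draw a quadrilateral in $\RR^2$ with sides
\begin{align*}
E - S &= (w(SE), h(SE)), & N - E &= (-w(EN), h(EN)), \\
W - N &= (-w(NW), -h(NW)), & S - W &= (w(WS), -h(WS)).
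\end{align*}
This closes up, by the width equations for the lower faces and the height equations for the upper faces.
It has one vertex in the interior of each side of its bounding box, as in Figure~\ref{Fig:Tet}.
By Lemma~\ref{Lem:Wide} and its mirror, the diagonals are
\[
N - S = (\pm w(SN), h(SN)) \qquad \mbox{and} \qquad E - W = (w(WE), \pm h(WE)),
\]
where each sign is positive exactly when that diagonal is red.
So every face becomes an oriented euclidean triangle.
Up to translation and half-turn, this triangle is determined by the widths, heights, and colours of its edges.
In particular, it does not depend on which adjacent tetrahedron we use.

Glue together the triangles of $K_0$ to obtain a complex $\overline{X}$.
Let $X$ be $\overline{X}$ minus its vertices.
Since $K_0$ is a copy of the Farey tessellation, $X$ is homeomorphic to $\RR^2$.
Laying out the triangles along the dual tree gives a developing map $D \from \overline{X} \to \RR^2$, which is a local isometry on $X$.
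We use $D$ to pull back the vertical and horizontal foliations, with their compass.
Each flip exchanges the diagonals of a convex quadrilateral.
So every $K_i$ is a straight triangulation of $\overline{X}$, and every tetrahedron is a quadrilateral in $\overline{X}$.
The compass labels its vertices.

A \emph{lift} of a subset of $\RR^2$ is a continuous section, over that subset, of $D|X$.
Two lifts of a connected set that agree at one point agree everywhere.

\subsection{Tetrahedron rectangles}

The image $D(e)$ of an edge cuts its bounding box into two closed right-angled triangles.
Removing the endpoints of $D(e)$ from these gives the two \emph{ears} of $e$.

\begin{lemma}
\label{Lem:Ears}
Each ear of $e$ has a lift containing $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Wide} every stack has at least two faces.
So there is a tetrahedron $t$, on the same side of $e$ as the ear, having $e$ in its equator.
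Breaking symmetry, suppose that $e = NW$.
We induct on the number of faces above $SEN$ in its stack at $EN$.

If $SN$ is blue then $S$ is south of $W$ and east of $N$.
So the ear lies in the triangle $NWS$ and we are done.
If $SN$ is red then the ear lies in the union of the triangle $NWS$ and the south-east ear of $SN$.
In this case $SE$ is the wide edge of $SEN$.
So the tetrahedron $t'$ above $SEN$ has vertices $W' = S$, $E' = E$, and $N' = N$.
Thus $SN = N'W'$, and the face $S'E'N'$ is one step higher in the stack at $EN$.
By induction, the south-east ear of $SN$ lifts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Exists}]
Fix a tetrahedron $t$.
Let $A$ be the closed bounding box of its developed quadrilateral, minus the four vertices.
This is the union of the quadrilateral (minus its vertices) and four ears.
So $A$ lifts, by Lemma~\ref{Lem:Ears}.
We define $\rect(t)$ to be the lift of the interior of $A$.

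Suppose that $p \in X$ is a limit point of $\rect(t)$.
A small disk about $p$ is a lift of a disk in $\RR^2$, and this agrees with the lift of $A$ over their connected intersection.
If $D(p)$ were one of the four vertices then an edge of $t$ would converge to $p$.
This is impossible, as edges are properly embedded in $X$.
So the closure of $\rect(t)$ is the lift of $A$, and $\rect(t)$ is a tetrahedron rectangle.

Uniqueness of lifts gives~\ref{R:Glue}.
The $\rect(t)$ cover $X$ because the faces do.
The rectangle $\rect(t)$ determines its quadrilateral in $\overline{X}$, and thus the four cusps of $t$.
So Theorem~\ref{Thm:Layering}(\ref{Itm:Cusps}) gives~\ref{R:Cover}.

For~\ref{R:Finite}, suppose that $Q$ is a rectangle lying in some $\rect(t_0)$.
Let $e$ be the lower edge of $t_0$, so that $I(Q) \subset I(e)$.
By Theorem~\ref{Thm:Layering}(\ref{Itm:Thin}), splitting $e$ produces an edge $x$ with $I(x) \subset I(Q)$.
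Two leaves of $I(x)$ run into the vertices $N$ and $S$ of the tetrahedron above $x$.
So one vertical leaf through $Q$ has only finite length to the north of $Q$, and another has only finite length to the south.
This bounds the height of every $\rect(t)$ containing $Q$.
The mirror argument bounds the width.
By Theorem~\ref{Thm:Layering}(\ref{Itm:Large}) there are only finitely many such $t$.
\end{proof}

\section{Back again}
\label{Sec:Back}

The plane $X$ was built using many choices.
We now show that they do not matter.

\begin{theorem}
\label{Thm:Rigid}
Suppose that $\calL$ and $\calL'$ are loom spaces.
Then every taut isomorphism $F \from \veer(\calL) \to \veer(\calL')$ is induced by exactly one loom isomorphism $\Phi \from \calL \to \calL'$.
\end{theorem}

\subsection{Subdivision}

\begin{lemma}
\label{Lem:Shrink}
Suppose that $\calV$ is realised in $\calL$.
Suppose that $(x_n)$ is an infinite sequence of edges, with $x_{n+1}$ obtained by splitting $x_n$.
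Then $\bigcap I(x_n)$ contains at most one leaf.
\end{lemma}

\begin{proof}
Let $t_n$ be the tetrahedron above $x_n$.
The intervals $I(t_n) = I(x_n)$ strictly decrease, so the $t_n$ are distinct.
The edge $x_{n+1}$ lies in the equator of $t_n$, so we reach $t_{n+1}$ from $t_n$ by climbing a stack.
By~\eqref{Eqn:Monotone} the intervals $J(t_n)$ increase.
If $\bigcap I(x_n)$ contains two leaves then it contains an open interval $I$.
Then $I \times J(t_0)$ lies in every $\rect(t_n)$, contradicting~\ref{R:Finite}.
\end{proof}

Suppose that $t$ is the tetrahedron above an edge $e$.
The \emph{children} of $e$ are the upper edge of $t$ and the two equatorial edges of the opposite colour to it.
Each is obtained from $e$ by one or two splittings.
The leaves running into $S$ and $N$ cut $I(e)$ into the intervals of the three children.
From west to east, these are $WS$, $SN$, $NE$ if $SN$ is red, and $WN$, $NS$, $SE$ if it is blue.
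Repeating this for all descendants of $e$ gives a set of cutting leaves in $I(e)$, ordered like the triadic rationals in $(0,1)$.
By Lemma~\ref{Lem:Shrink} this set is dense.

\begin{proof}[Proof of Theorem~\ref{Thm:Rigid}]
Fix a compass on $\calL$.
The eight compasses on $\calL'$ give the eight labellings of a taut tetrahedron having $\pi$--edges $SN$ and $WE$.
Choose the compass for which $F$ preserves the labels of one tetrahedron.
The labels of a tetrahedron and the taut structure determine the labels of its neighbours.
For example, the tetrahedron above $SEN$ has $(W', E', N') = (S, E, N)$ or $(W', E', S') = (N, E, S)$, as its $\pi$--edge in that face is $SE$ or $EN$.
So $F$ preserves all labels, and thus all colours.
Identifying via $F$, we have two realisations of one labelled triangulation.
We use primes for the realisation in $\calL'$.

Fix an edge $e$.
The cutting leaves in $I(e)$ and in $I'(e)$ are dense and correspond in order.
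So there is a unique increasing homeomorphism $\phi_e \from I(e) \to I'(e)$ taking $I(x)$ to $I'(x)$ for every descendant $x$ of $e$.
By uniqueness, $\phi_e$ restricts to $\phi_x$.

\begin{claim*}
If $y$ is obtained by splitting $e$ then $\phi_e$ restricts to $\phi_y$ on $I(y)$.
\end{claim*}

Suppose not.
Then the two maps disagree on an open set.
So they disagree at some leaf $\ell$ which is not one of the countably many that run into a missing point.
Let $t$ be the tetrahedron above $e$.
The equatorial edge $y$ of $t$ is not a child of $e$.
So, by Lemma~\ref{Lem:Wide}, it is the wide edge of an upper face of $t$.
Both narrow edges of that face are children of $e$, and one of them, say $z$, has $\ell \in I(z)$.
Thus $\phi_z(\ell) = \phi_e(\ell) \neq \phi_y(\ell)$.
So we may repeat the argument with $(y, z)$ in place of $(e, y)$.
We obtain an infinite sequence of splittings $e, y, z, \ldots$ along which the image of $\ell$ alternates between two distinct leaves of $\calL'$.
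The nested intervals $I'(e), I'(y), I'(z), \ldots$ all contain both leaves.
This contradicts Lemma~\ref{Lem:Shrink} and proves the claim.

The mirror construction gives maps $\psi_e \from J(e) \to J'(e)$.
For each tetrahedron $t$ define
\[
\Phi_t = \phi_{WE} \times \psi_{SN} \from \rect(t) \to \rect'(t).
\]
Suppose that $f$ is a face of $t$ with wide edge $x$ and tall edge $y$.
By the claim and its mirror, $\Phi_t$ restricts to $\phi_x \times \psi_y$ on $\rect(f) = I(x) \times J(y)$.
So the maps for the two tetrahedra at $f$ agree on $\rect(f)$.
By~\eqref{Eqn:Connected}, the $\Phi_t$ agree on all overlaps.
They therefore give a continuous map $\Phi \from \calL \to \calL'$ taking leaves into leaves.
The same construction for $F^{-1}$ gives its inverse.
So $\Phi$ is a loom isomorphism inducing $F$.

Any loom isomorphism inducing $F$ preserves the compasses and takes $I(x)$ to $I'(x)$, and $J(x)$ to $J'(x)$, for every edge $x$.
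So it induces the maps $\phi_e$ and $\psi_e$, and thus equals $\Phi$.
\end{proof}

\subsection{Functoriality}

\begin{proof}[Proof of Theorems~\ref{Thm:LinkIsLoom} and~\ref{Thm:Equivalence}]
Suppose that $\calV$ is locally veering.
Choose a transverse veering structure on $\cover{\calV}$ and let $\link(\calV)$ be the plane given by Proposition~\ref{Prop:Exists}.
Proposition~\ref{Prop:Realise} gives the first three parts of Theorem~\ref{Thm:LinkIsLoom}, including the isomorphism $\zeta = \zeta_\calV$.
In particular, $\cover{\calV}$ is a triangulation of $\RR^3$.
By Theorem~\ref{Thm:Rigid}, the pair $(\link(\calV), \zeta_\calV)$ is unique up to unique isomorphism.

Suppose that $F \from \calV \to \calW$ is a taut isomorphism of locally veering triangulations of $\RR^3$.
Define $\link(F)$ to be the unique loom isomorphism inducing $\zeta_\calW \circ F \circ \zeta_\calV^{-1}$.
Uniqueness makes $\link$ a functor, and $\zeta$ is natural by definition.
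For a loom space $\calL$, define $\eta_\calL \from \calL \to \link(\veer(\calL))$ to be the unique loom isomorphism inducing $\zeta_{\veer(\calL)}$.
Applying $\veer$ to a naturality square for $\eta$ gives a naturality square for $\zeta$.
So, by uniqueness, $\eta$ is natural as well.
This proves Theorem~\ref{Thm:Equivalence}.

The deck group acts faithfully on $\cover{\calV}$ by taut isomorphisms.
Applying $\link$ gives a faithful action by loom automorphisms.
By naturality $\zeta$ is equivariant, so it descends to the quotients.
This gives the last part of Theorem~\ref{Thm:LinkIsLoom}.
\end{proof}

\section{The veering circle}
\label{Sec:Circle}

\begin{proof}[Proof of Theorem~\ref{Thm:Circle}]
The completion of a countable dense circular order is a circle.
Automorphisms of the order extend uniquely to orientation-preserving homeomorphisms.
By Theorem~\ref{Thm:Layering}(\ref{Itm:Cusps}), a deck transformation fixing all cusps fixes every tetrahedron.
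So the action is faithful.

Suppose now that $\calV$ is finite, and fix a cusp $c$ of $\cover{\calV}$.
The triangles of $K_0$ at $c$ form a bi-infinite fan.
The far ends $b_i$ of its edges converge to $c$, from the two sides, as $i \to \pm\infty$.
Measuring through this fan in $\overline{X}$ gives each edge of $\cover{\calV}$ at $c$ a real angle.
The vertical and horizontal directions divide these angles into quadrants.
For any edge at $c$, the tetrahedra above and below it have edges at $c$ in both neighbouring quadrants.
So the quadrants are indexed by $\ZZ$ and each contains an edge.

Deck transformations preserve the labels of tetrahedra up to half-turns, so they preserve the orientation of $X$.
Thus the stabiliser of $c$ acts on the quadrants by translations.
It has only finitely many orbits of edges at $c$, so some element $\gamma$ translates non-trivially.
Fix an edge $e$ from $c$ to a cusp $b$.
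Inverting $\gamma$ if necessary, the angle of $\gamma^n(e)$ tends to $\pm\infty$ as $n \to \pm\infty$.

Edges at $c$ with distinct angles are disjoint in $X$: if they met at $p$, both would lift the segment from $D(c)$ to $D(p)$.
So the cusps $\gamma^n(b)$ eventually pass every $b_i$, and converge to $c$ from the two sides as $n \to \pm\infty$.
The arcs between consecutive cusps $\gamma^n(b)$ therefore cover the circle minus $c$.
Thus the closure of every orbit contains $c$.
Since $c$ was arbitrary and the cusps are dense, every orbit is dense.
\end{proof}

\end{document}
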